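\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Hm}{\mathcal{H}^{\mathrm{main}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\q}{/\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\newtheorem*{reduction}{Reduction Principle}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[Invariant Hilbert schemes for simple groups]{Invariant Hilbert schemes and desingularizations of quotients by simple groups}
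\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a representation of a simple algebraic group $G$. We show that if the main component of the invariant Hilbert scheme of $W$ is smooth, then every irreducible summand of $W$ is cofree or is the space of binary quintics. So for irreducible $W$, with this one possible exception, the Hilbert-Chow morphism desingularizes $W\q G$ exactly when $W$ is on the list of Kac, Popov and Vinberg, and it is then an isomorphism. We also show that a semisimple group has only finitely many irreducible representations with smooth main component.
\end{abstract}

\maketitle

\section*{Introduction and statement of the main results}

We work over $\CC$. Let $G$ be a reductive group, $W$ a finite-dimensional $G$-module, and $\nu: W\to W\q G$ the quotient morphism. Consider the $G$-stable closed subschemes of $W$ whose coordinate ring is isomorphic, as a $G$-module, to that of a general fiber of $\nu$. They are the points of the \textit{invariant Hilbert scheme} $\HH=\HH(G,W)$ of Alexeev and Brion (\cite{AB,Br}). The \textit{Hilbert-Chow morphism} $\gamma:\HH\to W\q G$ is projective, and it is an isomorphism over the flat locus of $\nu$. The closure of the preimage of this locus, with its reduced structure, is the \textit{main component} $\Hm$. It is a canonical projective modification of $W\q G$, about which Terpereau asked the following in \cite{Te1}.

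\begin{question}
For which pairs $(G,W)$ does $\HH$, or at least $\Hm$, desingularize $W\q G$?
\end{question}

The known answers are of three kinds.
\begin{itemize}
\item For finite subgroups of $SL_2$ and $SL_3$, one obtains a crepant desingularization (\cite{IN,BKR}).
\item For other finite abelian groups, $\Hm$ can be singular and even non-normal (\cite{To,CMT}).
\item Terpereau proved that $\HH$ is smooth for sums of copies of the defining representation of $SL_n$, and for classical representations of other classical groups of small rank (\cite{Te1}). Lehn and Terpereau proved that $\Hm$ is smooth in further cases with $G=GL_3$ or $SO_3$ (\cite{LT}). There are similar results for symplectic reductions (\cite{Be,Te2}).
\end{itemize}
We know of no published example of a semisimple group for which $\Hm$ is singular. In this article we show that this is in fact the rule, and we answer the Question for all irreducible representations of all simple groups but one.

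Simple and semisimple groups are assumed connected. Recall that $W$ is \textit{cofree} if $\nu$ is flat. By theorems of Kac, Popov and Vinberg (\cite{KPV,Po2}, \cite[\S\S 7--8]{PV}), three conditions on an irreducible representation $V$ of a simple group are equivalent: $V$ is cofree; $V\q G$ is an affine space; the stabilizer of a general point is larger than the kernel of the action. Up to automorphisms of the simply connected group, the nontrivial such $V$ are the adjoint representations and the following:
\begin{itemize}
\item for $SL_n$: $\CC^n$, $\Lambda^2$, $S^2$; $\Lambda^3$ ($n\le 9$); $\Lambda^4$ ($n=8$); $S^3$ ($n\le 3$); $S^4$ ($n=2$);
\item for $Sp_{2n}$: $\CC^{2n}$, $\Lambda^2_0$; $\Lambda^3_0$ ($n=3$); $\Lambda^4_0$ ($n=4$);
\item for $Spin_n$: $\CC^n$, $S^2_0$; the (half-)spin modules for $n\le 14$ and $n=16$;
\item for $G_2$, $F_4$, $E_6$, $E_7$: the modules of dimension $7$, $26$, $27$, $56$.
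\end{itemize}
The subscript $0$ denotes the traceless part. Our main result is

\begin{thmA}
Let $G$ be a simple group and $W$ any $G$-module. Suppose that $W$ has an irreducible summand which is neither cofree nor the $SL_2$-module of binary quintics. Then $\Hm$ is singular, and so is its normalization.
\end{thmA}

If $\HH$ is smooth, then so is $\Hm$; and if $W$ is cofree, then $\gamma$ is an isomorphism. We therefore obtain

\begin{cor}
Let $W$ be an irreducible representation of a simple group, other than the binary quintics. The following are equivalent:
\begin{enumerate}
\item $\gamma:\HH\to W\q G$ is a desingularization;
\item $\gamma:\Hm\to W\q G$ is a desingularization;
\item the normalization of $\Hm$ is smooth;
\item $\gamma$ is an isomorphism;
\item $W$ is trivial, adjoint, or on the above list.
\end{enumerate}
\end{cor}

Theorem A also limits the possible extensions of \cite{Te1}: for a simple classical group of large rank, $\Hm$ can be smooth only if $W$ is made of tensors of order at most two. We do not classify the reducible modules with cofree summands, and we leave the binary quintics undecided. For semisimple groups we prove an analogue of Popov's finiteness theorem for free algebras of invariants (\cite{Po3}).

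\begin{thmB}
A semisimple group has only finitely many irreducible representations for which $\Hm$, or its normalization, is smooth.
\end{thmB}

Call the pair $(G,W)$ \textit{singular} if the normalization of $\Hm$ is singular. This depends only on the image of $G$ in $GL(W)$. As in \cite{KPV}, we pass to small groups by means of slice representations.

\begin{reduction}
Let $V\subset W$ be $G$-modules. Let $v\in V$ have a closed orbit, with stabilizer $K$ and slice $S=V/\g v$. Let $S_1\subset S$ be a $K$-submodule with finite kernel $Z$, such that the general fibers of $S_1\to S_1\q K$ are isomorphic to $K/Z$, and $(K,S_1)$ is singular. Then $(G,W)$ is singular in each of the following cases:
\begin{enumerate}
\item[(i)] $K$ is commutative;
\item[(ii)] $Z$ acts trivially on $S\oplus W/V$;
\item[(iii)] $Z$ is central in $G$ and acts trivially on $V$, and every simple $G$-module contains a $K$-stable line.
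\end{enumerate}
\end{reduction}

A singular quotient does not suffice here, since $\gamma$ may resolve it. The finite part of $K$ matters as well, so stabilizers have to be determined exactly. We use four kinds of singular pairs $(K,S_1)$, in which $K$ is cyclic, $\Gm$, $O_2$, or an extension of $\ZZ/3$ by a two-dimensional torus. Their singularities are detected by valuations, without computing equations for $\HH$. We then find one of them in every module covered by Theorem A. In most cases $v$ is a general vector fixed by the coroot of the highest root.

Section \ref{gen} describes the local rings of $\Hm$ and proves the Reduction Principle. Section \ref{models} treats the four models, and Section \ref{closed} gives criteria for finding them. Theorem A is proved in Sections \ref{two} to \ref{forms}, and Theorem B in Section \ref{ss}.

\section{Generalities on invariant Hilbert schemes}\label{gen}

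\subsection{Local rings of the main component}

Let $F$ be the function field of $W\q G$. For a finite-dimensional $G$-module $M$, the $\CC[W]^G$-module $N_M:=\Hom^G(M,\CC[W])$ is finitely generated and torsion-free. Let $\upsilon:F^\times\to\ZZ$ be a valuation that is nonnegative on $\CC[W]^G$, with ring $\OO_\upsilon$ and maximal ideal $\mm_\upsilon$. Since $\gamma$ is proper, $\upsilon$ has a center $z$ on $\Hm$ and a center $z'$ on the normalization.

Let $M$ run through a family of $G$-modules in which every simple module occurs as a summand. For each $M$, choose generators of $N_M$, and among them a basis of the lattice $\OO_\upsilon N_M\subset F\otimes N_M$. We call \textit{coordinates} the coefficients of the generators in these bases, together with the elements of $\CC[W]^G$.

\begin{proposition}\label{key}
The coordinates belong to the local ring $\OO_z$, and their residues generate the residue field $\kappa(z)$.
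\end{proposition}

\begin{proof}
The covariants of type $M$ of the universal family form a locally free quotient of $\OO_{\Hm}\otimes N_M$, and the quotient map is generically bijective. Their stalk at $z$ is thus $\OO_zN_M$, and this module is free. By Nakayama's lemma, our basis of $\OO_\upsilon N_M$ is a basis of $\OO_zN_M$, whence the first assertion. The ideal of the fiber of the universal family at $z$ is determined by the kernels of the maps $\kappa(z)\otimes_\CC N_M\to\kappa(z)^{\mathrm{rk}\,N_M}$. These are defined over the field generated by the residues of the coordinates, hence so is the point $z$.
\end{proof}

\begin{corollary}\label{crit}
Suppose that all coordinates have residues in $\CC$, and that more than $\dim W\q G$ of them lie in $\mm_\upsilon$ and are $\CC$-linearly independent modulo $\mm_\upsilon^2$. Then $(G,W)$ is singular.
\end{corollary}

\begin{proof}
The points $z$ and $z'$ are closed, and these coordinates are linearly independent in $\mm_{z'}/\mm_{z'}^2$.
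\end{proof}

\subsection{Proof of the Reduction Principle}

\begin{lemma}\label{slice}
Let $w\in W$ have a closed orbit, with stabilizer $K$ and slice $S$. If $(K,S)$ is singular, then so is $(G,W)$.
\end{lemma}

\begin{proof}
By the slice theorem (\cite{Lu1}), $0$ has a saturated affine neighborhood $S_0\subset S$ with an \'etale morphism $S_0\q K\to W\q G$, along which $W$ pulls back to $G\times^KS_0$. The formation of $\HH$ commutes with this base change. The $G$-stable closed subschemes of $G\times^KS_0$ are the $G\times^KY$ with $Y\subset S_0$ closed and $K$-stable, and
$$\Hom^G(M,\CC[G\times^KY])=\Hom^K(M,\CC[Y]).$$
The same holds in families. As every simple $K$-module occurs in some $M$, flat families correspond to flat families. Hence the part of $\Hm(K,S)$ over $S_0\q K$ is \'etale over $\Hm(G,W)$. Finally, the singular locus of the normalization of $\Hm(K,S)$ has a closed image in $S\q K$ that is stable under homotheties, so this image contains $0$.
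\end{proof}

\begin{lemma}\label{ext}
Let $S=S_1\oplus S_2$ be a module over a reductive group $K$. Suppose that $S_1$ has finite kernel $Z$ and general fibers $K/Z$, and that either $Z$ acts trivially on $S_2$, or $\dim S_2=1$. Then the general fibers for $S$ are $K/Z'$, where $Z'$ is the kernel of $S$, and an open subset of $\Hm(K,S)$ is a vector bundle over $\Hm(K,S_1)$.
\end{lemma}

\begin{proof}
A general orbit in $S$ has stabilizer $Z'$ and is finite over a closed orbit in $S_1$. It is therefore closed, and it is a fiber. Let $r$ be the order of the image of $Z$ in $GL(S_2)$. Let $\mathcal U\subset\HH(K,S)$ be the open set of those $Y$ for which
$$\Mor^K(S_1,S_2^{\otimes r})\longrightarrow\Mor^K(Y,S_2^{\otimes r})$$
is surjective. It contains the general orbits. Let $Y\in\mathcal U$, and let $Y_1$ be its schematic image in $S_1$.

If $r=1$, then $Y$ is the graph of some $\phi\in\Mor^K(Y_1,S_2)$. If $r>1$, let $x$ be a coordinate on $S_2$. Then $x^r=\phi\in\CC[Y_1]$ on $Y$, so $\CC[Y]=\sum_{j<r}x^j\CC[Y_1]$. As $Z$ acts on these $r$ terms by distinct characters, $\CC[Y_1]=\CC[Y]^Z$, and so $Y_1\in\HH(K,S_1)$. Comparing multiplicities gives $\CC[Y]=\CC[Y_1][x]/(x^r-\phi)$.

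Conversely, each pair $(Y_1,\phi)$ defines a point of $\mathcal U$, and both constructions work in families. Thus $\mathcal U$ is the vector bundle over $\HH(K,S_1)$ with fibers $\Mor^K(Y_1,S_2^{\otimes r})$. Its restriction to $\Hm(K,S_1)$ is irreducible and contains the general orbits, hence equals $\mathcal U\cap\Hm(K,S)$.
\end{proof}

\begin{proof}[Proof of the Reduction Principle]
The slice at $v$ in $W$ is $S\oplus W/V$. By Lemma \ref{slice}, it suffices to obtain it from $S_1$ by repeated use of Lemma \ref{ext}. In case (i) we add one line at a time, and in case (ii) everything at once. In case (iii) we first add a $K$-stable line from each simple summand of $W/V$. Since $Z$ acts on these summands by scalars, the remaining kernel then acts trivially on the rest.
\end{proof}

\section{Four singular models}\label{models}

In each of the following modules, the general fibers of the quotient morphism are free orbits of the image of the group.

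\subsection{Cyclic groups}

The first model is not new: it is a chart of the main component of Tonini's stack of $\mu_r$-covers (\cite{To}).

\begin{proposition}\label{cyclic}
If $r\ge4$ and $S$ is the sum of the nontrivial characters of $\mu_r$, then $(\mu_r,S)$ is singular.
\end{proposition}

\begin{proof}
Let $x_i$ be the variable of weight $i\in\ZZ/r\setminus\{0\}$, and $\upsilon$ the order of vanishing at $0$. In each weight, $x_i$ (or $1$) is the unique monomial of least value, so all residues are constant. The coordinates $x_ix_j/x_{i+j}$ with $i+j\ne0$ are $\binom r2-\lfloor r/2\rfloor>r-1$ distinct monomials of value $1$. Apply Corollary \ref{crit}.
\end{proof}

\subsection{The groups $\Gm$ and $O_2$}

Let $\rho_d$ be the two-dimensional $O_2$-module on which $SO_2=\Gm$ has weights $\pm d$. For coprime $0<a<b$, write $\CC[\rho_a\oplus\rho_b]=\CC[x,x',y,y']$, with variables of weights $a,-a,b,-b$. The $\Gm$-invariants are generated by
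$$\alpha=xx',\qquad\beta=yy',\qquad u=x'^by^a,\qquad u'=x^by'^a=\alpha^b\beta^a/u.$$
For $i,j\in\ZZ$, put $m_{i,j}=x^iy^j$, where a negative power of $x$ or $y$ stands for the opposite power of $x'$ or $y'$. Let $[i]_b$ be the point of $[0,b]$ nearest to $i$. Then
\begin{equation}\label{rel}
u\,m_{i,j}=\alpha^{[i]_b}\beta^{[-j]_a}\,m_{i-b,j+a},\qquad
u'm_{i,j}=\alpha^{[-i]_b}\beta^{[j]_a}\,m_{i+b,j-a}.
\end{equation}
The space $N_d$ of functions of weight $d$ is generated over $\CC[\alpha,\beta]$ by the $m_{i,j}$ with $ai+bj=d$. We number these as $m_t$, $t\in\ZZ$, in order of decreasing $i$.

\begin{proposition}\label{torus}
The pair $(\Gm,\rho_a\oplus\rho_b)$ is singular for all $0<a<b$.
\end{proposition}

\begin{proof}
We may assume that $a,b$ are coprime. Let $\upsilon$ be the monomial valuation of $\CC(\alpha,\beta,u)$ with values $2,2,3$; note that $\upsilon(u')>0$. By (\ref{rel}), the values of $m_{t+1}/m_t$ are odd and nondecreasing in $t$. So there is a unique $m_t$ of least value, and all residues are constant.

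Take $m_0=m_{p,-q}$ with $0\le p\le b$ and $0\le q\le a$. Then $m_0/m_{-1}=1/u'$ and $m_2/m_1=u$, so the least value is attained at $m_0$ or $m_1$. Hence $m_1/m_0=u/\alpha^p\beta^q$ or its inverse is a coordinate. This gives four coordinates $u/\alpha$, $u/\beta$, $\alpha\beta/u$, $\alpha^2/u$ of value $1$, while the quotient has dimension $3$.
\end{proof}

\begin{proposition}\label{orth}
The pair $(O_2,\rho_a\oplus\rho_b)$ is singular for all coprime $2\le a<b$.
\end{proposition}

\begin{proof}
The invariant ring is $\CC[\alpha,\beta,\tau]$, where $\tau=u+u'$. We use the modules induced from $\Gm$; their covariants are the $N_d$, $d\ge0$, which have rank two. The module $N_0$ is free. For $d>0$, (\ref{rel}) gives relations
$$\tau m_t=c_t^+m_{t+1}+c_t^-m_{t-1}.$$
Let $\upsilon$ be the monomial valuation with values $2,3,5$ on $\alpha,\beta,\tau$. If $m_t=m_{i,j}$ with $i,j>0$, then $c_t^+=\alpha^{[i]_b}$ and $c_t^-=\beta^{[j]_a}$. Otherwise exactly one of $c_t^\pm$ equals $1$. In all cases exactly one of $c_t^-,\tau,c_t^+$ has least value.

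Since $\upsilon(c_t^-)$ is nondecreasing and $\upsilon(c_t^+)$ is nonincreasing, there are $t_0<t_1$ such that this one is $c_t^-$ for $t\le t_0$, is $\tau$ for $t_0<t<t_1$, and is $c_t^+$ for $t\ge t_1$. The relations then put every $m_t$ with $t\ne t_0,t_1$ in $\mm_\upsilon N_d$. So $m_{t_0},m_{t_1}$ is a basis, and all residues are constant.

If $m_0=m_{i,j}$ with $1\le i\le b$ and $1\le j\le a$, the basis consists of two of the three monomials in the relation $\tau m_0=\alpha^im_1+\beta^jm_{-1}$. Taking $(i,j)=(1,1),(2,2),(3,2)$, we find the four coordinates $\beta/\alpha$, $\tau/\alpha^2$, $\alpha^3/\tau$, $\beta^2/\tau$ of value $1$.
\end{proof}

\subsection{A group of rank two}

This model will serve only for cubic surfaces. Let $K=T\rtimes\langle\sigma\rangle$, where $T=\{t\in\Gm^3\mid t_1t_2t_3=1\}$ and $\sigma$ permutes the indices cyclically. Let $\CC[S]=\CC[a_i,b_i\mid i=1,2,3]$, where $a_i$ and $b_i$ have weights $t_i^3$ and $t_i^2$.

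\begin{proposition}\label{rank2}
The pair $(K,S)$ is singular.
\end{proposition}

\begin{proof}
Put $A=a_1a_2a_3$, $B=b_1b_2b_3$ and $p_i=a_i^2/b_i^3$, so that $A^2=B^3p_1p_2p_3$. On $\CC(S)^T=\CC(p_1,p_2,p_3,A/B)$, take the monomial valuation $\upsilon$ with values $0,5,5,6$. Then $\upsilon(B)=2$. The residue field is the purely transcendental extension $\kappa_0(\zeta)$, where
$$\kappa_0=\CC(p_1,p_2/p_3),\qquad\zeta=p_2^6(B/A)^5,\qquad\zeta^2\in\kappa_0^\times\cdot p_2^2/B^5.$$
The three conjugates of $\upsilon$ under $\sigma$ are distinct, so its restriction to $F$ has the same residue field.

We use the modules induced from the characters $d\in\ZZ^3/\ZZ(1,1,1)$ of $T$. Their covariants have rank three, and are generated by the monomials of weight $d$ divisible by neither $A$ nor $B$. Up to a common factor, these are the
$$B^{c(j)/2}\textstyle\prod_ip_i^{j_i/2},\qquad c(j):=\max_i(3j_i-d_i),$$
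where $j\in\NN^3$, $\min j_i=0$, and the $j_i-d_i$ all have the same parity. Call $c(j)$ the \textit{cost} of $j$; it is nondecreasing in $j$. To a generator $m$ attach the column $(m,\sigma m,\sigma^2m)$. By Cramer's rule, three generators form a basis when their determinant has least value, and the coordinates are quotients of such determinants.

In the two cases below, we normalize so that a nonzero determinant of total cost $c$ has value $c+5e$ with $e\in\NN$. We show that all determinants of least value have the same $e$. Let $\epsilon_i$ be the standard basis of $\ZZ^3$.

\textit{(a) The $d_i$ have the same parity.} We may take $\min d_i=0$. Then all $j_i$ and all costs are even and nonnegative. The two cheapest generators can be taken to be $0$ and some $2\epsilon_i$. Any other $2\epsilon_{i'}$ costs at most $6$. The columns of the $p_i$ reduce modulo $\mm_\upsilon$ to nonzero multiples of three distinct coordinate vectors, so $0,2\epsilon_i,2\epsilon_{i'}$ have $e=0$. Hence determinants of least value have $e\le1$, and $e$ is determined by the parity of the value.

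\textit{(b) Up to $\sigma$, we have $d_1\not\equiv d_2\equiv d_3$ modulo $2$.} Divide all generators by $p_1^{1/2}$. Apart from powers of $B$, the columns of $\epsilon_1$ and $\epsilon_2+\epsilon_3$ are
$$(1,1,1)\quad\text{and}\quad(p_1p_2p_3)^{1/2}(p_1^{-1},p_2^{-1},p_3^{-1}).$$
Their costs differ by at most $3$, and one of them is the cheapest of all. A cheapest generator among the others arises by adding some $2\epsilon_i$ to one of these two, and its column reduces to a nonzero multiple of a coordinate vector. These three generators have $e=0$, and their total cost is within $3$ of the minimum. So determinants of least value have $e=0$.

In both cases, two determinants of least value have the same cost. Their quotient is then a rational function of the $p_i$, with residue in $\kappa_0$. The elements of $\CC[S]^K$ have constant residues. By Proposition \ref{key}, $\kappa(z)\subset\kappa_0$, and hence $\kappa(z')\subset\kappa_0$.

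For $d=(12,6,0)$, the generators $0,2\epsilon_1,2\epsilon_2,4\epsilon_1$ cost $0$, and give the residue $p_1$. For $d=(3,0,0)$, both $\epsilon_1+2\epsilon_2$ and $\epsilon_1+2\epsilon_3$ complete $\epsilon_1,\epsilon_2+\epsilon_3$ to a basis, and give the residue $-p_3/p_2$. Thus $\kappa(z')=\kappa_0$ and $\dim\OO_{z'}=2$.

The triples $(0,2\epsilon_1,4\epsilon_1)$ and $(0,2\epsilon_1,2\epsilon_2)$ have values $5$ and $6$ for $d=(12,0,0)$, and values $5$ and $4$ for $d=(12,2,0)$. In each case the smaller value is the least possible. We get coordinates $f,f'$ of value $1$, with initial forms in $\kappa_0^\times B^3/p_2$ and $\kappa_0^\times p_2/B^2$. The residue of $f'/f$ lies in $\kappa_0^\times\zeta^2$. If $\OO_{z'}$ were regular, then $f,f'$ would be regular parameters and $\upsilon$ would be the order at $z'$. Its residue field would be $\kappa_0(\zeta^2)\ne\kappa_0(\zeta)$, a contradiction.
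\end{proof}

\section{Closed orbits with one-dimensional stabilizer}\label{closed}

Until the end of Section \ref{forms}, $G$ is simple and simply connected, and $V$ is a simple $G$-module that is not cofree. Its kernel $Z$ is thus the stabilizer of a general point.

\subsection{Test points}

Let $\lambda$ be a one-parameter subgroup of $G/Z$, with weight spaces $V_j$ and $\g_j$. In all our choices, $\lambda$ is conjugate to $\lambda^{-1}$ and $\g_1\ne0$. Let $D\subset G$ be the one-dimensional torus lying over its image, $L$ the centralizer of $D$, $N$ the normalizer of $D$, and $H$ the derived group of $L$.

\begin{definition}
A point $v\in V$ with closed orbit, stabilizer $K$ and slice $S$ is a \textit{test point} if one of the following holds:
\begin{itemize}
\item $K=DZ$, and $S$ has two distinct positive weights;
\item $K^0=D$, $K/Z\cong O_2$, $S$ has weights $\ell$ and $\ell+1$ for some $\ell\ge2$, and $D$ fixes a nonzero vector in every simple $G$-module.
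\end{itemize}
\end{definition}

\textit{If $V$ has a test point, then $(G,W)$ is singular for all $W\supset V$.} Indeed, the weights of $S$ are symmetric about $0$, as are those of $V$ and $\g$. In the first case we apply Proposition \ref{torus} and the Reduction Principle (i). In the second, $K/D$ is commutative, so every simple $G$-module has a $K$-stable line, and we apply Proposition \ref{orth} and (iii).

From now on, $K$ is the stabilizer of a general point $v\in V^D$. The character by which $Z(L)^0$ acts on a simple $L$-submodule of $V^D$ is called its \textit{charge}. A polynomial $f$ on $V^D$ has charge $\chi$ if $f(zx)=\chi(z)f(x)$ for $z\in Z(L)^0$. Consider the conditions:
\begin{enumerate}
\item[(A)] $H$ has finite general stabilizer in $V^D$, and $K\cap L=DZ$.
\item[(B)] The convex cone spanned by the charges of the $H$-invariants of $V^D$ is a vector space. This is automatic if $Z(L)^0=D$.
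\item[(C)] $K\cap N\subset L$, and $\dim V_\ell>\dim\g_\ell$ for some $\ell\ge2$.
\item[(C$'$)] The elements of $(K\cap N)\setminus L$ have their squares in $Z$; we have $\dim V_j>\dim\g_j$ for two consecutive integers $j\ge2$; and $D$ fixes a nonzero vector in every simple $G$-module.
\end{enumerate}

\begin{proposition}\label{test}
If \textup{(A)}, \textup{(B)}, and one of \textup{(C)}, \textup{(C$'$)} hold, then $v$ is a test point.
\end{proposition}

\begin{proof}
By Popov's criterion (\cite{Po1}), a linear action of a semisimple group with finite general stabilizer has closed general orbits. So the general fibers of $V^D\to V^D\q H$ are single orbits. By (B), the general $Z(L)^0$-orbits in $V^D\q H$ are closed. Hence $Lv$ is closed, and $Gv$ is closed by Luna's criterion (\cite{Lu2}). Thus $K$ is reductive, with maximal torus $D$ by (A).

If $K\cap N\subset L$, then $K^0$ has trivial Weyl group. So $K^0=D$, and $K=K\cap N=DZ$. The slice has a weight $\ell\ge2$. If it had no other positive weight, then $\lambda(\mu_\ell)\ne1$ would act trivially on it, and the general stabilizer in $V$ would be larger than $Z$.

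Otherwise (C$'$) holds and $(K\cap N)/Z\cong O_2$. If $K^0\ne D$, the image of $K^0$ in $K/Z$ is therefore $PGL_2$. By the slice theorem and the generality of $v$, the group $K^0$ acts trivially on $S^D$. As every simple $PGL_2$-module has a zero weight, $K^0$ would act trivially on $S$, which is false. So $K^0=D$ and $K\subset N$.
\end{proof}

\subsection{Tools for checking the conditions}

The \textit{index} of an $H$-module with respect to a simple factor of $H$ is the ratio of its trace form to the Killing form. We call the module \textit{large} if all its indices exceed $1$. The \textit{level} of a simple module over a simple group is the value of its highest weight on $\theta^\vee$, where $\theta$ is the highest root. We use the following facts (\cite{AVE}, and the tables in \cite{PV}).
\begin{itemize}
\item A large module has finite general stabilizer.
\item The index of a simple module increases when a nonzero dominant weight is added to its highest weight.
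\item A simple module of level $\ge2$ has index $>1$, except for the adjoint module, of index $1$, and for $S^2\CC^m$ and its dual over $SL_m$, of index $(m+2)/2m$.
\item The only simple $SL_m$-modules without nonconstant invariants are $\CC^m$, $\Lambda^2\CC^m$ for $m$ odd, and their duals.
\end{itemize}

\begin{lemma}\label{large}
Let $V^D=U\oplus U'$ as $N$-modules, with $U$ large. Then $K\cap N$ centralizes each simple factor of $H$ that acts nontrivially on $U'$.
\end{lemma}

\begin{proof}
Write $v=u+u'$. We first show that $L_u^0$ is central in $L$. It lies in $HZ_1$, where $Z_1\subset Z(L)$ is the largest torus acting trivially on $U\q H$. The general orbits of $HZ_1$ in $U$ are closed $H$-orbits. So $L_u^0$ is a torus, and it acts trivially on $U/\h u$. Let $y+z$ be the derivative of one of its one-parameter subgroups, with $y\in\h$ and $z$ central. All eigenvalues of $y$ and $z$ are rational, and
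$$\tr_\h y^2=\tr_U(y+z)^2=\tr_Uy^2+\tr_Uz^2\ge\tr_Uy^2.$$
Since $U$ is large, $y=0$.

Thus $N_u$ lies in finitely many cosets $gZ(L)$, which do not depend on $u'$. Suppose that such a coset meets the stabilizer of the general vector $u'$. Let $U''\subset U'$ be a weight space of $Z(L)$ of dimension $\ge2$. Then $g$ sends the component of $u'$ in $U''$ to a multiple of its component in $gU''$. By generality, $gU''=U''$ and $g$ is a scalar on $U''$. So $g$ centralizes the factors that act nontrivially on $U''$.
\end{proof}

\begin{lemma}\label{charge}
\textup{1)} Suppose that $\dim Z(L)/D=1$, and regard charges as numbers. If the part of $V^D$ of charge $\le0$ is large and some charge is negative, then there is an $H$-invariant of negative charge. The same holds with the signs reversed.

\textup{2)} Take weights of $V^D$, no two of which differ by a root. If a combination of them with coefficients in $\NN$ is a character of $L$, then a positive multiple of it is the charge of a nonzero $H$-invariant. In particular, \textup{(B)} holds if they positively span $\lambda^\perp$.
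\end{lemma}

\begin{proof}
1) Otherwise a general vector $x$ of this part has the same invariants as its component $x_0$ of charge $0$. The fiber through $x$ is a single orbit, so $x\in Hx_0$, which is absurd.

2) This is the argument of \cite[\S1]{DK}. For a suitably scaled sum of the corresponding weight vectors, the moment map equals the given character. By \cite{KN}, the sum is semistable for this character.
\end{proof}

We will also use Cartan multiplication. The direct sum $\bigoplus_\mu V(\mu)$ of all simple $G$-modules is a factorial graded domain, in which the nonzero elements of the fundamental modules $V(\omega_i)$ are prime. Hence the last requirement in (C$'$) need only be checked on fundamental modules. For $SL_n$, it holds whenever the weights of $\lambda$ in $\CC^n$ are symmetric about $0$ and include $0$.

\section{Case of modules of level at least two}\label{two}

We write $R_j$ for the $SL_2$-module of binary forms of degree $j$. In this section we prove:

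\begin{proposition}\label{level2}
Let $G$ have rank $\ge2$, and let $V=V(\mu)$ be non-cofree of level $\ge2$, other than $S^3\CC^n$ or its dual for $SL_n$. Then $V$ has a test point.
\end{proposition}

We take $\lambda=\theta^\vee$. Let $SL_2(\theta)$ be the root subgroup and $s$ its Weyl element. Then $N=L\cup sL$, and $s$ commutes with $H$. On $V^D$ it is an involution commuting with $L$. So $V^D$ is a direct sum of $N$-stable simple $H$-modules, which we call its \textit{summands}.

The group $SL_2(\theta)$ lies in a subgroup of type $A_2$ or $C_2$. By the branching rules for these two groups, a simple $G$-module of level $\ell$ contains $R_0,\dots,R_\ell$. In particular it has nonzero $D$-fixed vectors. If $\ell\ge2$, then $s$ has both eigenvalues $\pm1$ on them.

\subsection{Admissible weights}

Say that a factor $SL_2$ of $H$ is \textit{rigid} if $V^D$, as a module over this factor, has at least three nontrivial simple constituents. Call $\mu$ \textit{admissible} if one of the following holds:
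\begin{itemize}
\item $H$ is trivial or is a rigid $SL_2$;
\item $V^D=U\oplus U'$ as $N$-modules, $U$ is large, and all simple factors of $H$, except possibly one rigid $SL_2$, act nontrivially on $U'$.
\end{itemize}
Three general nonconstant binary forms have no common projective automorphism. Together with Lemma \ref{large}, this shows that for admissible $\mu$ the general stabilizer in $H$ is finite and $K\cap N$ centralizes $H$.

If $\mu$ is admissible, then so is $\mu+\mu'$ for every dominant $\mu'$. Indeed, multiplication by an $H$-highest weight vector of $V(\mu')^D$ is injective, and adds the same dominant weight to the highest weights of all the summands.

\begin{lemma}\label{adm}
Every non-cofree $\mu$ of level $\ge2$ is admissible, except possibly $3\omega_2$ for $SL_4$, and $3\omega_2$, $\omega_1+\omega_2$, $2\omega_1+\omega_2$ for $Sp_4$.
\end{lemma}

\begin{proof}
\textit{Types $A$ and $C$.} For $SL_n$ we have $H=SL_m$ with $m=n-2$, and for $Sp_{2n}$ we have $H=Sp_{2n-2}$. Let $\varpi_i$ be the fundamental weights of $H$, with $\varpi_0=0$, and $\varpi_m=0$ in type $A$. The module $V(\omega_i)$ contains the following $H$-highest weight vectors:
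\begin{itemize}
\item $p_i$ of weight $\varpi_i$, fixed by $D$, if $i$ is less than the rank of $G$;
\item $q_i$ of weight $\varpi_{i-2}$, fixed by $D$, if $i\ge2$;
\item $r_i^\pm$ of weight $\varpi_{i-1}$ and of $D$-weight $\pm1$.
\end{itemize}
The element $s$ fixes $p_i$ and $q_i$, and sends $r_i^\pm$ to $\pm r_i^\mp$. For $i\ne j$, the products $r_i^+r_j^-$ and $r_i^-r_j^+$ are linearly independent, by unique factorization. Products of these vectors yield the following summands.
$$\begin{array}{|l|l|l|}
\hline
\mu\text{ for }SL_n,\ m\ge2&\text{summands of }U&\text{a summand of }U'\\ \hline
3\omega_1&3\varpi_1&\varpi_1\\
2\omega_1+\omega_{n-1}&2\varpi_1+\varpi_{m-1}&\varpi_{m-1}\\
\omega_1+\omega_j,\ 2\le j<m&\varpi_1+\varpi_j,\ \varpi_{j-1}&\varpi_{j-1}\\
\omega_1+\omega_m,\ m\ge3&\varpi_1+\varpi_{m-2},\ \varpi_1,\ \varpi_{m-1}&\varpi_{m-1}\\
\omega_i+\omega_j,\ 2\le i<j\le m&\varpi_{i-1}+\varpi_{j-1}\text{ twice}&\varpi_{i-2}+\varpi_{j-2}\\
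2\omega_i,\ 2\le i\le n/2,\ m\ge3&2\varpi_i,\ 2\varpi_{i-1}&\varpi_i+\varpi_{i-2}\\
4\omega_2,\ m=2&4\varpi_1&2\varpi_1\\ \hline
\mu\text{ for }Sp_{2n}&&\\ \hline
3\omega_1&3\varpi_1&\varpi_1\\
\omega_1+\omega_j,\ 2\le j<n&\varpi_1+\varpi_j&\varpi_{j-1}\\
\omega_1+\omega_n,\ n\ge3&\varpi_1+\varpi_{n-2},\ \varpi_{n-1}&\varpi_{n-1}\\
\omega_i+\omega_j,\ 2\le i\le j,\ j\ge3&\varpi_{i-1}+\varpi_{j-1}&\varpi_{i-2}+\varpi_{j-2}\\
2\omega_2,\ n\ge3&2\varpi_2&2\varpi_1\\
\omega_1+2\omega_2,\ n=2&3\varpi_1&\varpi_1\\
4\omega_2,\ n=2&4\varpi_1&2\varpi_1\\ \hline
\end{array}$$
For $SL_3$, the group $H$ is trivial. For $SL_4$ and $\omega_1+\omega_2$, the vectors $p_1p_2$ and $r_1^\pm r_2^\mp$ show that $H$ is rigid. Up to duality, every weight to be considered is obtained from one of these by adding a dominant weight.

\textit{The groups $Spin_n$, $n\ge7$.} Write $\CC^n=\CC^4\oplus C$ with $\dim C=m$, so that $H$ is isogenous to $SL_2\times Spin(C)$. Let $\varsigma$ be a (half-)spin weight, let $\Sigma,\Sigma'$ be suitable (half-)spin modules of $Spin(C)$, and write $*$ for the Cartan product. We have
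$$V(\omega_1)^D=C,\qquad V(\omega_2)^D=R_2\oplus\Lambda^2C\oplus\CC,\qquad V(\varsigma)^D=R_1\otimes\Sigma.$$
The spaces of $D$-weight $\pm1$ in $V(\omega_1)$ and $V(\varsigma)$ are $R_1$ and $\Sigma'$. In the next table, the first three rows come from expanding $\Lambda^k(\CC^4\oplus C)$ and $S^3(\CC^4\oplus C)$, and the others from Cartan multiplication.
$$\begin{array}{|l|l|l|}
\hline
V\text{ or }\mu&\text{summands of }U&\text{part of }U'\\ \hline
\Lambda^k,\ 3\le k<n/2&R_2\otimes\Lambda^{k-2}C,\ \Lambda^kC&\Lambda^{k-2}C\\
\Lambda^{n/2}_\pm,\ n\ge10&R_2\otimes(\text{a half of }\Lambda^{m/2}C)&\Lambda^{m/2-2}C\\
3\omega_1&R_2\otimes C,\ S^3_0C&C\\
\omega_1+\omega_2&R_2\otimes C,\ C*\Lambda^2C&C\\
2\omega_2&R_2\otimes\Lambda^2C&\Lambda^2C\\
\omega_1+\varsigma,\ n\ne8&R_1\otimes(C*\Sigma),\ R_1\otimes\Sigma'&R_1\otimes\Sigma'\\
\omega_2+\varsigma,\ n\ne8&R_3\otimes\Sigma,\ R_1\otimes(\Lambda^2C*\Sigma)&R_1\otimes\Sigma\\ \hline
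\end{array}$$
In each row the first factor $SL_2$ is rigid and $U$ is large; in the first two rows, use that $\Lambda^jC$ has index $\binom{m-2}{j-1}/(m-2)$. Adding dominant weights gives all cases, up to triality when $n=8$.

\textit{The group $G_2$.} Here $H=SL_2$, $V(\omega_1)^D=R_2$ and $V(\omega_2)^D=R_2\oplus R_0$. For $\mu=2\omega_1$, $\omega_1+\omega_2$ and $2\omega_2$, the module $V^D$ contains $R_4\oplus R_2$.

\textit{The groups $F_4,E_6,E_7,E_8$.} Here $H$ is simple, of type $C_3,A_5,D_6,E_7$. In Bourbaki's numbering, a non-cofree weight dominates $\omega_3$ for $F_4$; one of $\omega_3,\omega_5,\omega_1+\omega_6$ for $E_6$; $\omega_2$ or $\omega_6$ for $E_7$; and $\omega_1$ for $E_8$. Each of these is conjugate to a weight $\chi+\beta$, where $\beta$ is a long root of $H$, and $\chi\ne0$ is a root or a minuscule weight orthogonal to $\theta$ and $\beta$. For $E_6$ we can arrange that $\chi+\beta$ is $\pm(1,1,1,0,0,-1)$ or $(1,1,0,0,-1,-1)$. A summand $U$ containing this weight then has level $\ge2$ and is large.

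Write $V=\bigoplus_j R_j\otimes M_j$ under $SL_2(\theta)\times H$. Then $V^D\cong\bigoplus_{j\text{ even}}M_j$; say $U\subset M_j$. As $H$ is simple, some element of the Weyl group exchanges $\theta$ and $\beta$. Applied to $\chi+\beta$, it shows that $H$ acts nontrivially on some $M_i$ with $i\ge2$ even. This suffices if $j=0$. If $j>0$, then $V$ contains $R_j\otimes R_0$ under $SL_2(\theta)\times SL_2(\beta)$, hence also $R_0\otimes R_j$, and $H$ acts nontrivially on $M_0$. In both cases $H$ acts nontrivially on $V^D/U$.
\end{proof}

\subsection{The stabilizer}

For $SL_n$, we normalize the charges so that those of $p_i,r_i^\pm,q_i$ are $i$, $i-n/2$, $i-n$.

\begin{lemma}\label{AC}
If $\mu$ is admissible and as in Proposition \ref{level2}, then \textup{(A)} holds, and so does \textup{(C)} or \textup{(C$'$)}.
\end{lemma}

\begin{proof}
Let $\ell$ be the level. We have $\g_j=0$ for $j\ge3$, and $\dim\g_2=1$. If $\ell=2$ and $\dim V_2=1$, then $\mu$ is orthogonal to the roots of $H$, and $V$ is adjoint, $S^2\CC^n$ or its dual. Hence $\dim V_\ell>\dim\g_\ell$.

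The group $K\cap N$ lies in $Z(L)\cup sZ(L)$, which acts by a scalar on each summand. So $K\cap N$ acts trivially on $V^D$. Outside type $A$ we have $Z(L)=D\cdot Z(G)$, and $s$ is not a scalar on $V^D$. Therefore $K\cap N=DZ$.

In type $A$, two summands have charges differing by $n$: compare $p_i$ with $q_i$, or $p_1^2$ with $r_1^+r_1^-$, or dually. So if $\mathrm{diag}(a,c,\dots,c,b)$ acts trivially on $V^D$, then $ab=c^2$, and it lies in $DZ$. This proves (A). Unless $\mu$ is a multiple of $\omega_1$ or $\omega_{n-1}$, the involution $s$ takes both signs in a single charge: use $r_i^+r_j^-\pm r_i^-r_j^+$, or $p_iq_i$ and $r_i^+r_i^-$. Then (C) holds.

Finally, let $V=S^d\CC^n$ with $d\ge4$. The transposition $t\in GL_n$ of the first and last basis vectors acts trivially on $V^D$. An element of $(K\cap N)\setminus L$ is thus $t\cdot\mathrm{diag}(a,c,\dots,c,b)$ with $ab=c^2$, and its square is a scalar. So (C$'$) holds, with the weights $d-1$ and $d$.
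\end{proof}

\begin{lemma}\label{B}
Condition \textup{(B)} holds for every $\mu$ as in Proposition \ref{level2}.
\end{lemma}

\begin{proof}
Only $SL_n$ needs attention. By duality, it suffices to find an $H$-invariant of negative charge. Write $\mu=\sum a_i\omega_i$ and $a_1=2b+e$ with $e\in\{0,1\}$, and put $k=a_2+b$. The vector $p_1^e(r_1^+r_1^-)^b\prod_{i\ge2}q_i^{a_i}$ generates a summand of highest weight $e\varpi_1+\sum_{i\ge3}a_i\varpi_{i-2}$ and of charge
$$c=e-km-\textstyle\sum_{i\ge3}a_i(n-i).$$
As $V$ is not cofree, $c<0$. This summand has a nonconstant invariant unless $m\ge2$ and its highest weight is fundamental. Two cases remain, both with $k\ge1$.

\textit{(a) $\mu=2b\omega_1+a_2\omega_2+\omega_i$ with $i\ge3$.} Replace $q_2q_i$ by $r_2^+r_i^-$, or $r_1^-q_i$ by $p_1r_i^-$. We get a summand of highest weight $\varpi_1+\varpi_{i-1}$ and of charge $c+n=i-km$. If $i\le m$, Lemma \ref{charge} 1) applies. If $i=m+1$, the two summands are dual, and their pairing has charge $m-2km<0$.

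\textit{(b) $\mu=(2b+1)\omega_1+a_2\omega_2$.} Replace $q_2$ by $p_2$, or $r_1^+r_1^-$ by $p_1^2$. We get a summand of highest weight $\varpi_1+\varpi_2$ or $3\varpi_1$, and of charge $3-(k-1)m$. If $m\ge3$ and $k\ge2$, Lemma \ref{charge} 1) applies. If $m=2$ and $a_2\ge1$, there are two summands $R_1$ of charge $c$, and we take their determinant. If $m=2$ and $a_2=0$, then $k\ge2$, and the resultant of $R_3$ and $R_1$ has charge $8-8k<0$.

There remains $\mu=\omega_1+\omega_2$ with $m\ge3$. Then $V^D\supset S^{2,1}\CC^m\oplus\CC^m\oplus\CC^m$, with charges $3,1-m,1-m$. The $SL_{m-1}$-module $S^{2,1}\CC^{m-1}\oplus\CC^{m-1}$ is large or equal to $R_1\oplus R_1$. So it has an invariant of some bidegree $(x,y)$ with $y>0$. Write this invariant as a combination of contractions with $(3x+y)/(m-1)$ determinants, and insert the remaining vector of $\CC^m$ into each determinant. The result is a nonzero $SL_m$-invariant of charge $-my$.
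\end{proof}

\subsection{End of the proof of Proposition \ref{level2}}

By Proposition \ref{test}, only the four exceptions in Lemma \ref{adm} remain.

For $Sp_4$ and $\mu=j\omega_1+\omega_2$ with $j=1,2$, the vectors $p_1^{j-1}(r_1^+r_2^-\pm r_1^-r_2^+)$ generate two summands $R_j$ on which $s$ has opposite signs. The elements of $sL$ change the sign of their invariant pairing, so $K\cap N\subset L=D\times SL_2$. An element of $SL_2$ fixing two general vectors of $R_j$ is central. Hence (A) and (C) hold.

The other two exceptions are the modules $S^3_0\CC^n$ of $SO_n$, for $n=5,6$. Here we take for $\lambda$ the standard subgroup $SO_2$, with fixed space $C=\CC^{n-2}$. Then $V^D=S^3_0C\oplus C$, and $N/DZ=O(C)$. By Lemma \ref{large}, $K\cap N$ acts on $C$ by scalars, hence trivially. Again (A) and (C) hold. In all four cases (B) is automatic. \qed

\section{Case of modules of level one}\label{one}

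\begin{proposition}\label{level1}
Every non-cofree simple module of level one has a test point.
\end{proposition}

Up to automorphisms, these modules form the four families treated below. We write $C$ for the $D$-fixed subspace of the defining representation.

\subsection{The modules $\Lambda^k\CC^n$ with $4\le k\le n/2$ and $n\ge9$}

Take $\lambda=(1,1,0^m,-1,-1)$, with weight spaces $E_+,C,E_-$, and put $E=E_+\otimes E_-$. Then
$$V^D=\Lambda^kC\oplus(E\otimes\Lambda^{k-2}C)\oplus\Lambda^{k-4}C,$$
with charges $k$, $k-n/2$, $k-n$. The middle term is large, its index for $SL(C)$ being at least $2(m-2)/m$. As $k<m$, Lemma \ref{large} shows that $K\cap N$ acts on $C$ by scalars. It fixes a general element of the middle term, and $\dim\Lambda^{k-2}C\ge4$, so it acts on $E$ by scalars. It therefore lies in $Z(L)$, and comparing the first two terms gives $K\cap N=DZ$. Also $\dim V_2>4=\dim\g_2$. This proves (A) and (C).

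If $k=n/2$, (B) follows from Lemma \ref{charge} 1). Otherwise the middle term has invariants of negative charge. The first term has invariants of positive charge unless $(n,k)=(9,4)$ or $(11,5)$. In these two cases Lemma \ref{charge} 2) gives a positive charge. With bases $a_i,c_i,b_i$ of $E_+,C,E_-$, apply it to the weights of
\begin{gather*}
c_1c_2c_3c_4\ (\text{three times}),\ a_1b_1c_1c_5,\ a_1b_2c_2c_5,\ a_2b_1c_3c_5,\ a_2b_2c_4c_5;\\
c_3c_4c_5c_6c_7,\ c_1c_2c_5c_6c_7,\ c_1c_2c_3c_4c_7,\ a_1b_1c_1c_2c_3,\ a_2b_2c_4c_5c_6.
\end{gather*}

\subsection{The $Sp_{2n}$-modules $\Lambda^k_0$ with $3\le k\le n$, $n\ge4$ and $(n,k)\ne(4,4)$}

Take $\lambda=(1,1,0^m)$ with $m=n-2$. Then $N/D=O_3\times Sp(C)$, and branching to $Sp_4\times Sp(C)$ gives
$$V^D=(\CC^3\otimes\Lambda_0^{k-2}C)\oplus\Lambda_0^{k}C\oplus\Lambda_0^{k-2}C\oplus\Lambda_0^{k-4}C.$$
Here $\Lambda_0^jC=0$ unless $0\le j\le m$, the third term is omitted if $k=n$, and $O_3$ acts trivially on the last three terms. Condition (B) is automatic, and $\dim V_2\ge4>\dim\g_2$.

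Suppose that $k\ge4$ or $m\ge4$. Then the sum of the first two terms is large, because $\Lambda_0^jC$ has index $\ge1/2$ for $2\le j\le m$ and $m\ge3$, and $\Lambda_0^3C$ has index $>1$ for $m\ge4$. The rest is a nontrivial $Sp(C)$-module. So an element of $K\cap N$ is a scalar on $C$, and then on $\CC^3$. Comparing the first term with the others shows that the latter scalar is $1$. Thus $K\cap N=DZ$.

Suppose that $k=3$ and $m\le3$. The components of $v$ in $(\CC^3\otimes C)\oplus C$ are four general vectors of $C$. Their Gram matrix is a general element of $\Lambda^2\CC^3\oplus\CC^3$, which has trivial stabilizer in $O_3$. The stabilizer of the four vectors in $Sp(C)$ is trivial if $m=2$. If $m=3$, it is an $SL_2$, which acts generically freely on $\Lambda^3_0C\supset R_1^{\oplus5}$. So again (A) and (C) hold.

\subsection{The (half-)spin modules with $n=15$ or $n\ge17$}

Take $\lambda=(1,1,1,1,0,\dots,0)$, and put $m=n-8$. Then $V^D=\CC^6\otimes\Sigma$, where $\Sigma$ is a (half-)spin module of $Spin_m$, of dimension $d\ge8$. The group $N$ acts on $\CC^6$ through $O_6$. We have $Z(L)^0=D$ and $\dim V_2=d>6=\dim\g_2$. The indices of $V^D$ are $d/4$ and $3d/(4m-8)$, so it is large. It remains to see that $K\cap N$ centralizes $H$; as the elements of $N\setminus L$ induce outer automorphisms of $\mathfrak{so}_6$, this will give $K\cap N=DZ$.

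An element of $K\cap N$ acts as $g\otimes h$, with $g\in O_6$ and $h\in Spin_m$ of finite order. For a module $U$, let $\delta_U$ be $\dim U$ minus the real part of the trace of this element. Put $\xi=|\tr g|/6$ and $\eta=|\tr_\Sigma h|/d$. A general stabilizer acts trivially on $V^D/\h v$, so
\begin{equation}\label{trace}
\delta_{\mathfrak{so}_6}+\delta_{\mathfrak{so}_m}=\delta_{V^D}\ge6d(1-\xi\eta)=3d(1-\xi^2)+3d(1-\eta^2)+3d(\xi-\eta)^2.
\end{equation}
From $2\tr\Lambda^2g=(\tr g)^2-\tr g^2$ we get $\delta_{\mathfrak{so}_6}\le18(1-\xi^2)$. We claim that $\delta_{\mathfrak{so}_m}\le3d(1-\eta^2)$. Since $3d>18$, (\ref{trace}) then forces $\xi=\eta=1$, so that $g$ and $h$ are scalars.

Let $\theta_1,\dots,\theta_r$ be the rotation angles of $h$, where $r=\lfloor m/2\rfloor$. For $J\subset I=\{1,\dots,r\}$, put
$$\pi_J=\prod_{i\in J}\sin^2(\theta_i/2)\prod_{i\notin J}\cos^2(\theta_i/2).$$
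The function $\delta_{\mathfrak{so}_m}$ is affine in each $\cos\theta_i$. Evaluating it at $\theta_i\in\{0,\pi\}$ gives
$$\delta_{\mathfrak{so}_m}=\textstyle\sum_J4|J|(m-2|J|)\,\pi_J,\qquad\sum_J\pi_J=1.$$
The coefficients are at most $24$, $40$, $48$ for $m=7,9,10$, and at most $m^2/2<2.5\,d$ for $m\ge11$. So they never exceed $3d$. If $m$ is odd, then $\eta^2=\pi_\emptyset$. If $m\equiv2$ modulo $4$, then $\eta^2=\pi_\emptyset+\pi_I$. The claim follows in these cases. If $4\mid m$, then $\eta^2\le\pi_\emptyset+\pi_I+2\sqrt{\pi_\emptyset\pi_I}$. The last term is at most $\pi_J+\pi_{I\setminus J}$ for each of the at least $31$ other complementary pairs. So $1-\eta^2\ge\frac{30}{31}(1-\pi_\emptyset-\pi_I)$, which suffices.

\subsection{The modules $\Lambda^3\CC^n$ with $n\ge10$}

We first check (A), (B) and (C$'$) for $n\le12$. If the weight $i$ has multiplicity one in $\CC^n$, let $e_i$ be a vector of this weight.

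\textit{The cases $n=11,12$.} Take $\lambda=(5,4,3,2,1,0^m,-1,\dots,-5)$ with $m=1,2$. Then $V^D$ is the sum of the five spaces $e_ie_{-i}C$ and of the eight lines spanned by
$$e_ie_je_{-i-j},\qquad\pm(i,j)=(1,2),(1,3),(1,4),(2,3).$$
An element of $K\cap N$ preserves five general lines in $C$, so it is a scalar $c$ on $C$. If it lies in $L$, its eigenvalues satisfy $t_it_{-i}c=1$ and $t_it_jt_{-i-j}=1$. This gives $c^3=1$ and $t_i=ct^i$ for some $t$, whence (A).

For (B), take the weights of the eight lines once each. If $m=1$, add those of $e_ie_{-i}c_1$ for $i=2,4,5$. If $m=2$, add those of $e_ie_{-i}c_1$ for $i=1,2,3$ with coefficients $1,2,1$, and those of $e_ie_{-i}c_2$ for $i=4,5$ with coefficients $2,2$. These weights sum to zero and span $\lambda^\perp$, and no two differ by a root. So Lemma \ref{charge} 2) applies. Also $V_j\ne0=\g_j$ for $j=11,12$.

\textit{The case $n=10$.} Take $\lambda=(3,2,1,1,0,0,-1,-1,-2,-3)$, and let $E_\pm$ be the spaces of weight $\pm1$. The components of $v$ are
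\begin{gather*}
t\in E_+\otimes E_-\otimes C,\qquad a\in e_2e_{-3}E_+,\qquad b\in e_{-2}e_3E_-,\\
c_i\in e_ie_{-i}C\ \ (i=2,3),\qquad x\in e_{-2}\Lambda^2E_+,\qquad x'\in e_2\Lambda^2E_-.
\end{gather*}
The tensor $t$ is uniquely a sum of two decomposable tensors, so it determines a pair of lines in each of $E_+,E_-,C$. An element of $K\cap N$ preserves this pair in $C$ and the two general lines given by $c_2,c_3$. So it is a scalar on $C$. If it lies in $L$, it then preserves three lines in each of $E_\pm$, so it is central in $L$. The equations on its eigenvalues give (A) as before.

Let $\Delta$ be the hyperdeterminant of $t$. The invariant
$$\big(xx'\det(c_2,c_3)\,t(a,b,c_3)\big)^2\Delta$$
has charge zero. Moreover, $t(a,b,c_3)^2\Delta$ has the same multidegree as the product of the determinants of the three contractions of $t$ with $a$, $b$ and $c_3$. So the charges of these eight invariants satisfy a relation with positive coefficients. Their multidegrees span $\mathbb Q^7$, which proves (B). The dimensions of $V_5,V_6$ are $3,2$, and those of $\g_5,\g_6$ are $2,1$.

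In all three cases, let $g\in(K\cap N)\setminus L$ act on $C$ by the scalar $c$. For $i=2,3$, it is antidiagonal on $\langle e_i,e_{-i}\rangle$, of determinant $c^{-1}$. So $g^2\in DZ$ has the same eigenvalue $-c^{-1}$ on $e_2$ and $e_3$, and hence $g^2\in Z$. This proves (C$'$).

\textit{Passage from $n$ to $n+3$.} Let $v\in\Lambda^3E$ be the test point obtained for $E=\CC^n$, with stabilizer $K$ and slice $S$. Let $v'\ne0$ lie in $\Lambda^3E'$, where $E'=\CC^3$. For a suitable Hermitian form on $E\oplus E'$, the moment map of $v+v'$ vanishes, so its $SL_{n+3}$-orbit is closed (\cite{KN}). The contraction $E^*\to\Lambda^2E$ with $v$ is injective, since $v$ has a nonzero closed orbit; let $Q$ be its cokernel. It follows that the stabilizer of $v+v'$ has identity component $D\times SL(E')$. It thus preserves $E$ and $E'$, and equals $K\times SL(E')$. The slice is $S\oplus(E'\otimes Q)$.

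We have $\dim Q^D=\dim(\Lambda^2E)^D-\dim E^D\ge4$, and $K/D$ is commutative. Choose a $K$-stable $Q_0\subset Q^D$ of dimension $3$, and a tensor of rank $3$ in $E'\otimes Q_0$. Its orbit is closed, and its slice contains $S$. Its stabilizer projects isomorphically onto $\{g\in K\mid\det g_{|Q_0}=1\}\supset DZ$. In this stabilizer, $D$ acts trivially on $E'$, and $Z$ becomes the kernel for $SL_{n+3}$. By the slice theorem, we obtain a test point in $\Lambda^3\CC^{n+3}$. This completes the proof of Proposition \ref{level1}. \qed

\section{Case of cubic forms and binary forms}\label{forms}

\subsection{Cubic forms in $n\ge5$ variables}

Take $\lambda=(2,1,0^m,-1,-2)$. With the above notation,
$$V^D=\CC e_2e_{-1}^2\oplus\CC e_{-2}e_1^2\oplus e_1e_{-1}C\oplus e_2e_{-2}C\oplus S^3C.$$
By Lemma \ref{large} with $U=S^3C$, an element $g\in K\cap N$ is a scalar $c$ on $C$, and $c^3=1$. So $c^{-1}g$ fixes $e_1e_{-1}$ and $e_2e_{-2}$. If $g\in L$, it also fixes $e_2e_{-1}^2$, and lies in $D$. If $g\notin L$, it is an involution. Thus (A) and (C$'$) hold, with the weights $5$ and $6$.

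Let $c_i$ be a basis of $C$. The weights of
$$e_2e_{-1}^2,\quad e_{-2}e_1^2,\quad e_1e_{-1}c_1,\quad e_2e_{-2}c_1,\quad c_1^3,\quad c_2^3,\dots,c_m^3$$
span $\lambda^\perp$, and sum to zero with the coefficients $6,6,3,9,1,5,\dots,5$. No two differ by a root, so (B) holds. Hence $S^3\CC^n$ has a test point.

\subsection{Cubic surfaces}

The form $v=x_1x_2x_3+x_4^3$ has a closed $SL_4$-orbit, since its two weights have opposite directions and do not differ by a root. Its stabilizer has identity component $T=\{\mathrm{diag}(t_1,t_2,t_3,1)\mid t_1t_2t_3=1\}$, and so consists of monomial matrices. The determinant condition excludes odd permutations and nontrivial cube roots of unity on $x_4$. So the stabilizer is $T\rtimes\ZZ/3$. The slice is spanned by $v$, the $x_i^3$ and the $x_i^2x_4$, for $i\le3$. Proposition \ref{rank2} and the Reduction Principle (ii) apply, with $Z=1$.

\subsection{Binary forms of degree $d\ge6$}

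Let $W\supset V=R_d$.

If $d$ is odd, the form $(xy)^{(d-5)/2}(x^5+y^5)$ is stable. Its stabilizer does not contain $-1$, so it is cyclic of odd order. It contains the diagonal $\mu_5$, hence is diagonal and equal to $\mu_5$. The slice contains all nontrivial characters of $\mu_5$. Apply Proposition \ref{cyclic} and the Reduction Principle (i).

If $d$ is even, the form $(xy)^{d/2}$ has a closed orbit. Its stabilizer in $PGL_2$ is $O_2$ if $4\mid d$, and $\Gm$ otherwise. The slice contains $\rho_2\oplus\rho_3$. Propositions \ref{torus} and \ref{orth} and the Reduction Principle settle this case, unless $4\mid d$ and $W$ contains some $R_e$ with $e$ odd.

In that last case, take a general form in $x^2$ and $y^2$. It is stable and fixed by the diagonal $\mu_4$. Its set of roots depends on $d/2-1>d/4$ moduli, so it is preserved by no subgroup of $PGL_2$ of order $\ge4$. The stabilizer is thus $\mu_4$. The slice in $R_d\oplus R_e$ contains all its nontrivial characters, and we conclude as for odd $d$.

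\begin{proof}[Proof of Theorem A]
Propositions \ref{level2} and \ref{level1} and the present section cover every non-cofree simple module other than $R_5$.
\end{proof}

Slices cannot decide the case $W=R_5$. The stabilizer of a nonzero closed orbit is cyclic, and it acts on the three-dimensional slice as a subgroup of $SL_2\times\{1\}$. So by \cite{IN}, any singular point of $\Hm$ must lie over the vertex of $W\q G$.

\section{Case of a semisimple group}\label{ss}

\begin{proof}[Proof of Theorem B]
We show that every infinite set of simple $G$-modules contains a $W$ with $(G,W)$ singular. There are finitely many possible kernels. So we may assume that all the modules are faithful, and that their highest weights have distinct restrictions to one simple factor $G_1$. Fix a prime $p\ge5$ with $p-1>\mathrm{rk}\,G$, such that a maximal torus $T$ contains a subgroup $D$ of order $p$ on which no root is trivial. Let $Q_1$ be the root lattice of $G_1$; it surjects onto the character group of $D$.

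Given $R>0$, all but finitely many of our modules $W$ have the following property. If $\chi$ is a weight of $W$, then so is every element of $\chi+Q_1$ whose $G_1$-component has length at most $R$. Let $\Pi$ be the set of weights of $W^D$. For $R$ large, it follows that:
\begin{itemize}
\item every character of $D$ has multiplicity $>\dim G$ in $W$;
\item $\Pi$ generates the character group of $T/D$;
\item $\Pi$ positively spans the rational character space of $T$, even after any one of its elements is removed.
\end{itemize}
So a general $w\in W^D$ has a closed $T$-orbit, with $T_w=D$. As $N_G(D)^0=T$, the orbit $Gw$ is closed (\cite{Lu2}). An element of $N_G(D)\setminus T$ sends some $\chi\in\Pi$ to a weight $\chi'\ne\chi$. Some $T$-invariant monomial involves $\chi$ but not $\chi'$, so this element acts nontrivially on $W^D\q T$. Hence $D$ is its own normalizer in $K=G_w$.

In particular, $D$ fixes no nonzero vector in the Lie algebra of $K$. An automorphism of a nonzero semisimple Lie algebra has nonzero fixed vectors, so $K^0$ is a torus. Its dimension is a multiple of $p-1>\mathrm{rk}\,G$, so $K$ is finite. Choose the general point $w$ with $|K|$ minimal. By the slice theorem, its slice $S$ then satisfies $S^K=S^D$.

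The group $D$ has $|K|/p$ conjugates. So the set $K'$ of elements not conjugate to an element of $D\setminus\{1\}$ has $|K|/p$ elements. If $\psi$ is the character of $S$, then
$$0=\dim S^K-\dim S^D=\frac1{|K|}\sum_{g\in K'}\psi(g)-\frac{\psi(1)}p.$$
Therefore $K'$ acts trivially on $S$, and $K$ has the same image as $D$ in $GL(S)$. Since $S$ contains every character of $D$, Proposition \ref{cyclic} and the Reduction Principle (ii) show that $(G,W)$ is singular.
\end{proof}

\end{document}
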